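\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{{\sf E}}
\renewcommand{\Pr}{{\sf P}}
\newcommand{\cP}{{\cal P}}
\newcommand{\whp}{{\bf whp}}
\newcommand{\smin}{\sigma_{\min}}
\newcommand{\smax}{\sigma_{\max}}
\newcommand{\mmin}{\mu_{\min}}
\newcommand{\proofstart}{\noindent{\bf Proof\hspace{2em}}}
\newcommand{\proofend}{\hspace*{\fill}\mbox{$\Box$}\medskip}

\begin{document}
\title{\Large Connectivity of Logconcave Random Graphs: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Draw weights for the pairs of $n$ vertices from a down-monotone logconcave
density, and keep the pairs of weight at most $p$. Frieze, Vempala and Vera
bounded the connectivity threshold of this graph from both sides in terms of
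the second moments of the weights. We give a short proof of their theorem.
Both bounds come from one inequality, obtained by applying the
Pr\'ekopa--Leindler inequality to the square roots of the weights. With a few
more lines, the same inequality proves their conjecture on isolated vertices
and shows that every monotone property has a threshold in this model.
\end{abstract}

\section{Introduction}
Since the work of Erd\H{o}s and R\'enyi \cite{ER}, most of what is known about
random graphs has depended on the independence of the edges. Convex geometry
supplies many models in which independence is lost, and one would like to know
how far convexity can take its place.

One way to generate $G_{n,p}$ is to choose a uniform point of the unit cube,
with a coordinate for each pair of vertices, and to keep the pairs whose
coordinate is at most $p$. Frieze, Vempala and Vera \cite{FVV} replaced the
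cube by an arbitrary down-monotone logconcave distribution. Their main theorem
says that, when the coordinates have second moment one, the connectivity
threshold lies between constant multiples of $1/n$ and $\ln n/n$. They
conjectured that $\ln n/n$ is the true order. Frieze and Tkocz \cite{FT}
confirmed this for distributions with negatively correlated coordinates,
building on the estimates of \cite{FVV}.

The proof in \cite{FVV} uses a separate high-dimensional estimate for each
half of the theorem. The probability that a given set of pairs contains no
edge is bounded by differentiating a multivariate tail function and applying
density estimates of Lov\'asz and Vempala \cite{LV}. The probability that all
of the pairs are edges is bounded using a theorem of Bobkov and Nazarov
\cite{BN} on unconditional logconcave measures.

In this paper both estimates are replaced by a single inequality,
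Lemma \ref{lem:main}, which says that a product of two expectations is at most
one. Jensen's inequality applied to one factor gives an upper tail bound for
edge counts, and applied to the other it gives a lower tail bound. We then
only need the probability of a single edge. The last step, counting edges and
taking a union bound over cuts, is as in \cite{FVV}. Our only tool from
convex geometry is the classical Pr\'ekopa--Leindler inequality.

Two known ideas lie behind Lemma \ref{lem:main}. Bounding a product of two
exponential moments by Pr\'ekopa--Leindler is Maurey's method \cite{Mau}.
Taking square roots of the coordinates is due to Klartag \cite{Kla}, who
observed that this preserves the logconcavity of a down-monotone density and
obtained weighted Poincar\'e inequalities. Our lemma can be viewed as an
exponential counterpart of Klartag's inequality. Related transport inequalities
were proved by Cordero-Erausquin and Gozlan \cite{CG}.

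\subsection{The model}
Let $N=\binom n2$ and index the coordinates of $\R^N$ by the pairs
$e\subseteq[n]$. We identify a graph on $[n]$ with its set of edges. For
$x\in\R_+^N$ let $G_p(x)=\{e:\ x_e\le p\}$.

Let $X$ have a distribution $F$ with density $f:\R_+^N\to\R_+$. The density is
\emph{logconcave} if
\[
f((1-\theta)x+\theta y)\ge f(x)^{1-\theta}f(y)^{\theta}
\qquad\text{for all }x,y\in\R_+^N,\ 0<\theta<1,
\]
and \emph{down-monotone} if $f(x)\ge f(y)$ whenever $x\le y$ coordinatewise.
The random graph we study is $G_{F,p}=G_p(X)$. We write
\[
\mu_e=\E(X_e),\qquad \sigma_e^2=\E(X_e^2),
\]
and $\mmin,\smin,\smax$ for the corresponding minima and maximum over $e$.
The distribution may depend on $n$ in any way. An event holds \whp\ if its
probability tends to one as $n\to\infty$.

\section{Results}
We begin with the main theorem of \cite{FVV}, where it is Theorem 2.1. (We
follow the numbering of the arXiv version.)

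\begin{theorem}\label{thm:con}
Suppose that $F$ has a down-monotone logconcave density on $\R_+^N$. Then,
with $c_1=1/8$ and $c_2=400$,
\[
\lim_{n\to\infty}\Pr(G_{F,p}\text{ is connected})=
\begin{cases}
0& p<\dfrac{c_1\smin}{n}\\[3ex]
1& p>\dfrac{c_2\smax\ln n}{n}.
\end{cases}
\]
\end{theorem}

Its proof occupies Sections \ref{sec:prop} and \ref{sec:con}. The other two
results are by-products of that proof, and we know of no earlier proof of
either in this generality. The first settles Conjecture 2.2 of \cite{FVV}.

\begin{theorem}\label{thm:iso}
Under the same hypothesis, fix $0<c<1$. If $p\le c\mmin\ln n/n$, then
$G_{F,p}$ has an isolated vertex \whp. In particular this holds for
$p\le c_0\smin\ln n/n$, for any fixed $c_0<1/\sqrt2$.
\end{theorem}

Thus the connectivity threshold has order $\smin\ln n/n$ whenever
$\smax=O(\smin)$. The constants $1$ and $1/\sqrt2$ cannot be increased.
Independent exponential weights of mean one have $\sigma_e=\sqrt2$ and give
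the graph $G_{n,1-e^{-p}}$, which is connected \whp\ for
$p=(1+\varepsilon)\ln n/n$.

Bollob\'as and Thomason \cite{BT} showed that every monotone property has a
threshold in $G_{n,p}$. The corresponding question for simplices was raised in
\cite{FVV}, and answered there for coefficients of bounded ratio. No such
restriction is needed.

\begin{theorem}\label{thm:thr}
Under the same hypothesis, let $\cP$ be an increasing property that holds for
the complete graph and fails for the empty graph. There is a $p_0>0$ such
that, for every $K>1$,
\[
\Pr(G_{F,p_0/K}\in\cP)\le\frac{8}{\sqrt K}
\qquad\text{and}\qquad
\Pr(G_{F,Kp_0}\notin\cP)\le\frac{8}{\sqrt K}.
\]
\end{theorem}

\section{Proofs}
Throughout, $f$ is down-monotone and logconcave, and is extended by zero
outside $\R_+^N$.

\subsection{Properties}\label{sec:prop}
We use the following inequality of Pr\'ekopa \cite{Pre} and Leindler
\cite{Lei}.

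\begin{theorem}\label{thm:PL}
Let $0<\theta<1$ and let $u,v,w:\R^d\to\R_+$ be integrable. If
$w((1-\theta)y+\theta z)\ge u(y)^{1-\theta}v(z)^\theta$ for all $y,z\in\R^d$,
then
\[
\int w\ \ge\ \Big(\int u\Big)^{1-\theta}\Big(\int v\Big)^{\theta}.
\]
\end{theorem}

Two standard consequences are that the marginals of $f$ are logconcave (apply
the theorem to sections of $f$) and that $t\mapsto\Pr(X_e>t)$ is logconcave
(apply it to the functions $f\cdot 1_{\{x_e>t\}}$).

Call a real function $\phi$ of graphs on $[n]$ \emph{admissible} if adding an
edge always increases $\phi$ by an amount in $[0,1]$. Such a function
satisfies
\begin{equation}\label{eq:adm}
\phi(G)-\phi(H)\le\phi(G\cup H)-\phi(H)\le|G\setminus H|
\qquad\text{for all }G,H.
\end{equation}

\begin{lemma}\label{lem:main}
Let $\phi$ be admissible, let $p>0$ and $r>1$, and put
$\lambda=(1+r)^2/(4r)>1$. Then
\begin{equation}\label{eq:main}
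\E\big(\lambda^{\phi(G_{F,p})}\big)\cdot
\E\big(\lambda^{-\phi(G_{F,r^2p})}\big)\le1 .
\end{equation}
Consequently,
\begin{description}
\item[(a)] $\E\big(\lambda^{\phi(G_{F,p})}\big)\le
\lambda^{\E\phi(G_{F,r^2p})}$,
\item[(b)] $\E\big(\lambda^{-\phi(G_{F,r^2p})}\big)\le
\lambda^{-\E\phi(G_{F,p})}$.
\end{description}
\end{lemma}
\proofstart
Squares and square roots of vectors are taken coordinatewise. The density of
$\sqrt X$ is
\[
w(y)=f(y^2)\prod_e 2y_e\qquad\text{for }y\in(0,\infty)^N,
\]
and zero elsewhere. Let $y,z\in(0,\infty)^N$ and $m=(y+z)/2$. Since
$m^2\le(y^2+z^2)/2$, down-monotonicity and logconcavity give
\[
f(m^2)^2\ge f(y^2)f(z^2).
\]
Next, $m_e^2/(y_ez_e)=(1+t)^2/(4t)$, where $t=z_e/y_e$. This ratio is always
at least $1$, and it is at least $\lambda$ when $t\ge r$. Let $G=G_p(y^2)$ and
$H=G_{r^2p}(z^2)$. Every $e\in G\setminus H$ has $y_e\le\sqrt p$ and
$z_e>r\sqrt p$, and so has $t\ge r$. Multiplying these bounds and using
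\eqref{eq:adm},
\[
w(m)^2\ \ge\ \lambda^{|G\setminus H|}\,w(y)w(z)\ \ge\
\underbrace{\lambda^{\phi(G_p(y^2))}w(y)}_{u(y)}\cdot
\underbrace{\lambda^{-\phi(G_{r^2p}(z^2))}w(z)}_{v(z)} .
\]
The outer inequality is trivial if $y$ or $z$ lies outside $(0,\infty)^N$.
Theorem \ref{thm:PL} with $\theta=1/2$ now gives
$\int u\int v\le(\int w)^2=1$, which is \eqref{eq:main}.

Jensen's inequality says that $\E(\lambda^Z)\ge\lambda^{\E Z}$. Applying it to
the second factor of \eqref{eq:main} gives (a), and applying it to the first
gives (b).
\proofend

It remains to estimate the probability of one edge. The argument for part (b)
below is a standard one from reliability theory; see \cite{BP}.

\begin{lemma}\label{lem:edge}
For every pair $e$:
\begin{description}
\item[(a)] $\Pr(X_e\le p)\ge 3p/(8\smax)$ for $0<p\le2\smax$.
\item[(b)] $\Pr(X_e\le p)\le p/\mu_e$ for $p\ge0$, and
$\mu_e\ge\sigma_e/\sqrt2$.
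\end{description}
\end{lemma}
\proofstart
(a) The density of $X_e$ is non-increasing on $\R_+$, hence so is
$\Pr(X_e\le p)/p$. Markov's inequality for $X_e^2$ gives
$\Pr(X_e\le2\smax)\ge3/4$.

(b) The function $g(t)=\Pr(X_e>t)$ is logconcave and $g(0)=1$, so
$g(p+t)\le g(p)g(t)$ for $p,t\ge0$. Integrating over $t\ge0$ gives
\[
\E\big((X_e-p)_+\big)\le\mu_e\,g(p).
\]
The left side is at least $\mu_e-p$, which proves the first claim. Integrating
also over $p\ge 0$ gives $\sigma_e^2/2\le\mu_e^2$.
\proofend

\subsection{Proof of Theorem \ref{thm:con}}\label{sec:con}
We use Lemma \ref{lem:main} with $r=2$, so that $\lambda=9/8$ and
$\ln\lambda\ge1/9$.

Suppose first that $p<\smin/(8n)$, and let $\phi$ be the number of edges. By
Lemma \ref{lem:edge}(b),
\[
\E\phi(G_{F,4p})\le\binom n2\frac{4\sqrt2\,p}{\smin}\le\frac{n-1}{2}.
\]
A connected graph has at least $n-1$ edges. So Markov's inequality and
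Lemma \ref{lem:main}(a) give
\[
\Pr(G_{F,p}\text{ is connected})\le
\lambda^{-(n-1)}\,\E\big(\lambda^{\phi(G_{F,p})}\big)\le\lambda^{-(n-1)/2}=o(1).
\]

Now let $p=100\smax\ln n/n$, with $n$ large enough that $p\le2\smax$. Fix a
set of $k$ vertices, $1\le k\le n/2$, and let $\phi$ be the number of edges
leaving it. By Lemma \ref{lem:edge}(a),
\[
\E\phi(G_{F,p})\ge k(n-k)\frac{3p}{8\smax}\ge18k\ln n .
\]
So Lemma \ref{lem:main}(b) gives
\[
\Pr(\phi(G_{F,4p})=0)\le\E\big(\lambda^{-\phi(G_{F,4p})}\big)
\le\lambda^{-18k\ln n}\le n^{-2k}.
\]
Summing over all such sets,
\[
\Pr(G_{F,4p}\text{ is not connected})\le
\sum_{1\le k\le n/2}\binom nk n^{-2k}\le\frac1{n-1}.
\]
Connectivity is an increasing property and $4p=c_2\smax\ln n/n$, so the proof
is complete.
\proofend

\subsection{Proof of Theorem \ref{thm:iso}}
We need to extend Lemma \ref{lem:edge}(b) from one pair to several. A bound of
this kind, with an unspecified constant, is part of Lemma 3.5 of \cite{FVV}.
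We prove it by applying Jensen's inequality at the centroid, a standard device
(see e.g.\ \cite{Fra}).

\begin{lemma}\label{lem:orthant}
For every set $S$ of $s\ge1$ pairs and every $0<\theta<1$,
\[
\Pr(X_e>\theta\mu_e\text{ for all }e\in S)\ge(1-\theta)^s .
\]
\end{lemma}
\proofstart
The vector $X_S=(X_e)_{e\in S}$ has a logconcave density $h$ and mean
$\mu=(\mu_e)_{e\in S}$. By a change of variables, the probability in question
equals
\[
(1-\theta)^s\int_{\R_+^S}h((1-\theta)x+\theta\mu)\,dx\ \ge\
(1-\theta)^s\,h(\mu)^\theta\int_{\R_+^S}h(x)^{1-\theta}dx .
\]
The last integral is $\E(h(X_S)^{-\theta})$. The function $h^{-\theta}$ is
convex on the convex set $\{h>0\}$, which contains $\mu$. By Jensen's
inequality the integral is at least $h(\mu)^{-\theta}$.
\proofend

By monotonicity we may assume that $p=c\mmin\ln n/n$. Fix $r>1$ with
$b=cr^2<1$, and put $\theta=b\ln n/n$, so that $r^2p\le\theta\mu_e$ for all
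$e$. Let $I(G)$ be the number of isolated vertices of $G$.
Lemma \ref{lem:orthant}, applied to the $n-1$ pairs at each vertex, gives
\[
\E I(G_{F,r^2p})\ge n(1-\theta)^{n-1}=n^{1-b-o(1)}.
\]
A new edge destroys at most two isolated vertices, so $\phi=-I/2$ is
admissible. By Lemma \ref{lem:main}(a),
\[
\Pr(I(G_{F,p})=0)\le\E\big(\lambda^{-I(G_{F,p})/2}\big)
\le\lambda^{-\E I(G_{F,r^2p})/2}\le\exp\big(-n^{1-b-o(1)}\big)=o(1).
\]
The statement about $\smin$ follows because $\mmin\ge\smin/\sqrt2$, by
Lemma \ref{lem:edge}(b).
\proofend

\subsection{Proof of Theorem \ref{thm:thr}}
Since $X$ has a density, $\Pr(G_{F,p}\in\cP)$ increases continuously from $0$
to $1$ with $p$. Choose $p_0$ at which it equals $1/2$. The indicator function
of $\cP$ is admissible, so \eqref{eq:main} with $r=\sqrt K$ gives
\[
\Pr(G_{F,p}\in\cP)\,\Pr(G_{F,Kp}\notin\cP)\le\frac1\lambda\le\frac4{\sqrt K}.
\]
Now take $p=p_0/K$ and $p=p_0$.
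\proofend

\section{Discussion}
We leave the following questions.
\begin{description}
\item[1. Width of thresholds.] Theorem \ref{thm:thr} gives a threshold but not
a sharp one. Lemma \ref{lem:main} allows $r$ to be arbitrarily close to one.
For which properties does this lead to a sharp threshold?
\item[2. Hamilton cycles.] By Theorem \ref{thm:iso}, Hamiltonicity requires
$p$ to be at least of order $\smin\ln n/n$. Does Lemma \ref{lem:main} also
show that $p=C\smax\ln n/n$ suffices, for an absolute constant $C$? This would
answer a question in \cite{FVV}.
\end{description}

\begin{thebibliography}{99}
\bibitem{BP} R.~E. Barlow and F.~Proschan, \emph{Statistical Theory of
Reliability and Life Testing}, Holt, Rinehart and Winston, 1975.

\bibitem{BN} S.~G. Bobkov and F.~L. Nazarov, On convex bodies and log-concave
probability measures with unconditional basis, in \emph{Geometric Aspects of
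Functional Analysis}, Lecture Notes in Math. 1807 (2003), 53--69.

\bibitem{BT} B.~Bollob\'as and A.~Thomason, Threshold functions,
\emph{Combinatorica} 7 (1987), 35--38.

\bibitem{CG} D.~Cordero-Erausquin and N.~Gozlan, Transport proofs of weighted
Poincar\'e inequalities for log-concave distributions, \emph{Bernoulli} 23
(2017), 134--158. arXiv:1407.3217.

\bibitem{ER} P.~Erd\H{o}s and A.~R\'enyi, On the evolution of random graphs,
\emph{Publ. Math. Inst. Hungar. Acad. Sci.} 5 (1960), 17--61.

\bibitem{Fra} M.~Fradelizi, Sections of convex bodies through their centroid,
\emph{Arch. Math.} 69 (1997), 515--522.

\bibitem{FT} A.~Frieze and T.~Tkocz, A note on log-concave random graphs,
\emph{Electron. J. Combin.} 26(3) (2019), P3.36. arXiv:1806.08201.

\bibitem{FVV} A.~Frieze, S.~Vempala and J.~Vera, Logconcave random graphs,
\emph{Electron. J. Combin.} 17 (2010), R108. arXiv:0901.3697.

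\bibitem{Kla} B.~Klartag, Poincar\'e inequalities and moment maps,
\emph{Ann. Fac. Sci. Toulouse Math.} 22 (2013), 1--41. arXiv:1104.2791.

\bibitem{Lei} L.~Leindler, On a certain converse of H\"older's inequality II,
\emph{Acta Sci. Math. (Szeged)} 33 (1972), 217--223.

\bibitem{LV} L.~Lov\'asz and S.~Vempala, The geometry of logconcave functions
and sampling algorithms, \emph{Random Structures Algorithms} 30 (2007),
307--358.

\bibitem{Mau} B.~Maurey, Some deviation inequalities, \emph{Geom. Funct.
Anal.} 1 (1991), 188--197.

\bibitem{Pre} A.~Pr\'ekopa, On logarithmic concave measures and functions,
\emph{Acta Sci. Math. (Szeged)} 34 (1973), 335--343.
\end{thebibliography}

\end{document}
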